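\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bil}[2]{\langle #1, #2 \rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[$C_2$-algebras of lattice vertex operator algebras]
{On the defining relations for the $C_2$-algebra of a lattice vertex
operator algebra}
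\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu's algebra of a lattice vertex operator algebra is described by the
vanishing ideals of finite sets of weights, and its $C_2$-algebra by
the leading terms of natural generators of those ideals. Comparing the
two, we answer two questions of Gaberdiel and Gannon. Twisted modules
do not account for the excess of the $C_2$-algebra over Zhu's algebra,
and in large rank there is an excess for most lattices. In rank at most
three there is none.
\end{abstract}
\maketitle

\parskip=2pt

\section*{Introduction}\noindent
Let $V$ be a vertex operator algebra. Zhu \cite{Z} attached to it an
associative algebra $A(V)$, which classifies the simple $V$-modules,
and a commutative graded algebra $R(V)=V/C_2(V)$. (Definitions are
recalled in \S\ref{sec:notation}.) The latter maps onto $\gr A(V)$, and
Gaberdiel and Gannon \cite{GG} call $V$ {\em anomalous} if $\dim R(V) >
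\dim A(V)$. An automorphism $g$ of finite order has its own twisted Zhu
algebra $A_g(V)$, and $\gr A_g(V)$ is again a quotient of $R(V)$. The
duals of all these quotients are subspaces of $R(V)^*$. We write
$\T(V)$ for their sum.

We take up two questions from \cite{GG}. In \S II.3 of that paper it is
proposed that the need to accommodate the $A_g(V)$ may explain every
anomaly of a rational $V$. This can be read in two ways: that an
anomalous $V$ always has some $A_g(V)$ larger than $A(V)$, or that
$\T(V)$ is always the whole of $R(V)^*$. In \S IV.4, on the evidence of
tables of lattices, it is suggested that anomalies are typical.

Our main results, Theorems \ref{thm:main} and \ref{thm:density} and
Corollary \ref{cor:main}, concern the vertex operator algebra $V_L$ of
an even positive definite lattice $L$. They refute both readings of the
first proposal and confirm the second for lattices of large rank. More
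precisely, order the even lattices of rank $n$ by determinant. If $n$
is large, those satisfying
\[
 \dim R(V_L) > 1.03^n \dim \T(V_L)
\]
have lower density at least $1-1.02^{-n}$. In \ref{ex:48} we give
explicit lattices of rank $48$ for which $\T(V_L)$ fills at most two
thirds of $R(V_L)^*$, while every $A_g(V_L)$ with $g \ne 1$ is smaller
than $A(V_L)$. On the other hand, Theorem \ref{thm:zonotope} shows that
a large class of lattices, including all those of rank at most three,
is free of anomalies.

The method comes from the work of Doty, Giaquinto and Sullivan
\cite{DGS} on generalized Schur algebras. They locate the extra
relations of such an algebra in its commutative zero part, as the
vanishing ideal of a finite set of weights. They then generate that
ideal by one product of parallel affine forms for each element of the
underlying lattice. We do the same for the $A_g(V_L)$, where the weights
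are the points of a translated lattice lying in the Voronoi cell. The
leading terms of the products turn out to be exactly the relations of
$R(V_L)$. Now the leading terms of a vanishing ideal do not change when
the points are translated, so a single finite set controls all the
twisted algebras coming from the torus. The leading terms of the
products can be counted directly, and for most lattices there are too
few of them. Numerically, the reason is that $27 > 8\pi$.

Several ingredients are already known. The algebra $A(V_L)$ was
presented in \cite{DLM1}. The relations of $R(V_L)$ are stated in
\cite[\S III.3]{GG}; we include a proof. It is shown in \cite{GG} that
lattices of rank one and simple root lattices other than $E_8$ are not
anomalous, and anomalous lattices of small determinant are found by a
count of which Lemma \ref{lem:lower} is a variant. Our treatment of the
zonotopal case rests on a theorem of Postnikov, Shapiro and Shapiro
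\cite{PSS}; see also \cite{HR}. For the affine vertex operator algebras
of types $A$ and $C$ the absence of anomalies was proved in \cite{FFL},
\cite{FL}. We do not classify the anomalous lattices, and we do not
know the least rank in which $\T(V_L) \ne R(V_L)^*$ can occur.

\section{Basic notation}\label{sec:notation}\noindent
Vertex operator algebras are taken over $\C$, with conventions as in
\cite{LL}. We say {\em degree} for conformal weight.

\subsection{Lattices}\label{lattices}
Let $L$ be an even positive definite lattice of rank $n$, with form
$(\ ,\ )$. Put $X=\Hom(L,\Z)$, with pairing $\bil{\ }{\ }: L\times X\to
\Z$, and give $X_\R$ the volume for which $X$ has covolume $1$. For
$\alpha \in L$ put $\bar\alpha=(\alpha,\,\cdot\,)\in X$. The image
$\bar L$ has index $\det L$ in $X$. For a positive integer $k$ we write
$L(k)$ for $L$ with its form multiplied by $k$.

Put $\h=\C\otimes L$ and let $S$ be the symmetric algebra of $\h$,
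viewed as the polynomial functions on $X_\C$. For an ideal $I$ of $S$,
let $\gr I$ be the span of the homogeneous components of highest degree
of the elements of $I$. Let $I(\Pi)$ be the vanishing ideal of a finite
set $\Pi \subset X_\C$. Then $\gr I(\Pi)$ has codimension $|\Pi|$, and
it is unchanged when $\Pi$ is translated.

\subsection{The Voronoi cell}\label{voronoi}
The polytope
\[
 P=\{x\in X_\R \mid \bil{\gamma}{x}\le \tfrac12(\gamma,\gamma)
 \text{ for all } \gamma\in L\}
\]
meets each coset of $\bar L$ in the shortest vectors of that coset. Its
translates by $\bar L$ tile $X_\R$, so its volume is $\det L$. For
$\alpha\in L$, the intersection $P_\alpha=P\cap(P+\bar\alpha)$ is
defined by
\begin{equation}\label{eq:interval}
 (\gamma,\alpha)-\tfrac12(\gamma,\gamma)\le\bil{\gamma}{x}\le
 \tfrac12(\gamma,\gamma) \qquad (\gamma\in L).
\end{equation}
The two bounds are integers, and their difference is
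\[
 m_\alpha(\gamma)=(\gamma,\gamma)-(\gamma,\alpha).
\]
For $\eta\in X_\Q$ we define finite sets of {\em weights}
$\Pi_\alpha^\eta=(X+\eta)\cap P_\alpha$, omitting $\eta$ when it is
zero. Counting pairs of congruent points of $(X+\eta)\cap P$ in two ways
gives
\begin{equation}\label{eq:N}
 N(\eta):=\sum_{\alpha\in L}|\Pi_\alpha^\eta|
 =\sum_{c\in (X+\eta)/\bar L}|c\cap P|^2 \ge \det L .
\end{equation}

\subsection{The vertex operator algebra}\label{voa}
Let $M$ be the polynomial algebra on the symbols $h(-j)$, where $j\ge
1$, depending linearly on $h\in\h$. We have $V=V_L=\bigoplus_{\alpha\in
L}V(\alpha)$, where $V(\alpha)=Me^\alpha$. The degrees of $h(-j)$ and
$e^\alpha$ are $j$ and $(\alpha,\alpha)/2$. Write $Y(u,z)=\sum_m
u_mz^{-m-1}$ and identify $h$ with $h(-1)e^0$, so that $h_m=h(m)$. The
operator $h(0)$ acts on $V(\alpha)$ as $(h,\alpha)$. We need the
following formulas, in which $j\ge1$ in (c).

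(a) $[h(j),e^\gamma_m]=(h,\gamma)\,e^\gamma_{m+j}$;

(b) $Y(e^\gamma,z)e^\beta=\pm z^{(\gamma,\beta)}
\exp\big(\sum_{j\ge1}\gamma(-j)z^j/j\big)e^{\gamma+\beta}$;

(c) $(h(-j)u)_m=\sum_{i\ge0}\binom{i+j-1}{i}
\big(h(-j-i)u_{m+i}-(-1)^ju_{m-j-i}h(i)\big)$.

The span $C_2(V)$ of the vectors $u_{-2}v$ contains every $u_{-m}v$
with $m\ge2$. The quotient $R=R(V)$ is a commutative algebra under the
product $u_{-1}v$. It decomposes as $\bigoplus_\alpha R(\alpha)$, and
$S$ acts on each summand through the operators $h(-1)$.

\subsection{Twisted Zhu algebras}\label{zhu}
Let $g$ be an automorphism of $V$ of finite order $t$. For $0\le r<t$
let $V^r$ be its eigenspace for $e^{2\pi ir/t}$. Put $\delta_r=1$ if
$r=0$ and $\delta_r=0$ otherwise. By definition $A_g(V)=V/O_g$, where
$O_g$ is spanned by the vectors
\[
 u\circ_g v=\Res_z\frac{(1+z)^{\deg u-1+\delta_r+r/t}}{z^{1+\delta_r}}
 \,Y(u,z)v
\]
with $u\in V^r$ homogeneous and $v\in V$. For $g=1$ this is $A(V)$. By
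\cite[\S2]{DLM2}, these residues remain in $O_g$ if the power of $z$ in
the denominator is raised, and $O_g$ is an ideal for the product $*_g$
defined there. When $g$ fixes $\h$ pointwise, this gives the following
for $h\in\h$.

(a) $(h(-j-1)+h(-j))V\subset O_g$ for all $j\ge1$;

(b) $O_g$ is stable under the operator $h*{}=h(-1)+h(0)$.

The algebra $A(V_L)$ is semisimple, with one simple module for each
coset $c\in X/\bar L$, of dimension $|c\cap P|$; see \cite{D},
\cite{DLM1}. Thus
\begin{equation}\label{eq:dimA}
 \dim A(V_L)=N(0).
\end{equation}

\subsection{The space $\T(V)$}\label{T}
Let $\gr O_g$ be the span of the components of highest degree of the
elements of $O_g$. It has codimension $\dim A_g(V)$, and it contains
$u_{-1-\delta_r}v$ for $u\in V^r$. Since $u_{-2}=(L(-1)u)_{-1}$ and
$L(-1)$ commutes with $g$, it contains $C_2(V)$. Let $K_g$ be its image
in $R$. Then

(a) $\dim R/K_g=\dim A_g(V)$;

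(b) $\xi R\subset K_g$ whenever $\xi\in V^r$ with $r\ne0$.

\noindent
The annihilator $K_g^\perp$ is the copy of $A_g(V)^*$ in $R^*$ referred
to in the introduction. We put $\T(V)=\sum_g K_g^\perp$, the sum being
over all automorphisms of finite order, including the identity. Thus
$\dim\T(V)$ is the codimension of $\bigcap_gK_g$ in $R$.

\subsection{Automorphisms}\label{aut}
For $\eta\in X_\Q$ let $g_\eta$ be the automorphism acting on
$V(\gamma)$ as $e^{-2\pi i\bil{\gamma}{\eta}}$. It depends only on
$\eta$ modulo $X$.

Suppose that $L$ has no vector with $(\gamma,\gamma)=2$. Then $\h$ is
the whole degree one part of $V$. An automorphism $g$ therefore
preserves $\h$ and permutes the $V(\gamma)$, so it acts on $\h$ by an
isometry of $L$. If this isometry is trivial, $g$ commutes with all
$h(j)$ and is a scalar on each $V(\gamma)$. By \ref{voa}(b) the scalars
form a character of $L$. So an automorphism of finite order either is
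some $g_\eta$ or induces a nontrivial isometry of $L$; compare
\cite{DN}.

\section{Presentation of $R(V_L)$}\noindent
In this section we prove the description of the $C_2$-algebra stated in
\cite[\S III.3]{GG}.

\subsection{}
For $\alpha\in L$ let $J_\alpha$ be the ideal of $S$ generated by the
powers
\[
 \gamma^{m_\alpha(\gamma)+1}\qquad(0\ne\gamma\in L).
\]
A power with negative exponent is to be read as $1$. Thus $J_\alpha=S$
if some $m_\alpha(\gamma)$ is negative.

\begin{lem}\label{lem:R}
The map $f\mapsto fe^\alpha$ induces an isomorphism $S/J_\alpha\to
R(\alpha)$.
\end{lem}

\begin{proof}
Let $C\subset C_2(V)$ be the span of the vectors $h(-j)v$ and
$e^\gamma_{-j}v$ with $j\ge2$. By \ref{voa}(a) it is stable under each
$h(-1)$, so it is an $M$-submodule of $V$.

We claim that $u_{-m}V\subset C$ for $m\ge2$ and every monomial $u\in
Me^\gamma$. Use induction on the number of factors from $M$, and apply
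\ref{voa}(c) to $(h(-j)u)_{-m}v$. The terms $u_{-m-j-i}h(i)v$ lie in
$C$ by induction. The terms $h(-j-i)u_{-m+i}v$ lie in $C$ by
definition, except when $j=1$ and $i=0$. That term lies in $C$ by
induction and stability under $h(-1)$. Hence $C=C_2(V)$.

Using \ref{voa}(a) to move factors from $M$ to the left, we see that
$C$ is generated over $M$ by the vectors $h(-j)e^\beta$ and
$e^\gamma_{-j}e^\beta$ with $j\ge2$. Dividing $V(\alpha)$ by those of
the first kind leaves $Se^\alpha$. In this quotient \ref{voa}(b) becomes
\[
 Y(e^\gamma,z)e^{\alpha-\gamma}
 =\pm z^{-m_\alpha(\gamma)}\exp(\gamma z)\,e^\alpha .
\]
The vectors of the second kind are the coefficients of the positive
powers of $z$. Up to nonzero scalars they are the $\gamma^pe^\alpha$
with $p\ge0$ and $p>m_\alpha(\gamma)$.
\end{proof}

\section{Twisted Zhu algebras and sets of weights}\noindent
We now bound the algebras $A_{g_\eta}(V_L)$ by vanishing ideals,
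following the pattern of \cite{DGS}.

\subsection{}
Fix $\alpha\in L$ and $\eta\in X_\Q$. For $0\ne\gamma\in L$ put
\[
 F_\gamma=\prod_c(\gamma-c)\in S,
\]
where $c$ runs over the elements of $\bil{\gamma}{\eta}+\Z$ in the
interval of \eqref{eq:interval}. An empty product is $1$. When $\eta=0$,
the leading term of $F_\gamma$ is the generator of $J_\alpha$ indexed by
$\gamma$.

\begin{lem}\label{lem:vanishing}
The elements $F_\gamma$ generate $I(\Pi_\alpha^\eta)$.
\end{lem}

\begin{proof}
Let $b_1,\dots,b_n$ be a basis of $L$. By Lagrange interpolation,
$S/(F_{b_1},\dots,F_{b_n})$ is the algebra of functions on a finite,
possibly empty, subset of $X+\eta$ containing $\Pi_\alpha^\eta$. It has
a basis of orthogonal idempotents $1_x$ indexed by that subset, and each
of its ideals is spanned by the idempotents it contains. The ideal
generated by all the $F_\gamma$ contains $1_x$ exactly when
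$F_\gamma(x)\ne0$ for some $\gamma$. This happens exactly when $x\notin
P_\alpha$.
\end{proof}

\begin{prop}\label{prop:twisted}
Let $g=g_\eta$, and let $A_g(\alpha)$ be the image of $V(\alpha)$ in
$A_g(V_L)$. Then $A_g(\alpha)$ is a quotient of $S/I(\Pi_\alpha^\eta)$,
and $K_g$ contains $\gr I(\Pi_\alpha^\eta)\,e^\alpha$. In particular
$\dim A_g(V_L)\le N(\eta)$.
\end{prop}

\begin{proof}
The space $O_g$ is graded by $L$. If some $m_\alpha(\gamma)$ is negative
then $R(\alpha)=0$, so $A_g(\alpha)=0$ and there is nothing to prove.
Assume that all $m_\alpha(\gamma)\ge0$.

Let $O'$ be the span of the vectors in \ref{zhu}(a). Make $h\in\h$ act
on $V/O'$ by $h*$. The image of $V(\alpha)$ is then a free $S$-module
on $e^\alpha$, and $h(-j)$ acts on it as $(-1)^{j-1}(h-(h,\alpha))$. So
\ref{voa}(b) becomes
\[
 Y(e^\gamma,z)e^{\alpha-\gamma}
 =\pm z^{-m_\alpha(\gamma)}(1+z)^{\gamma-(\gamma,\alpha)}e^\alpha .
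\]
Let $e^\gamma\in V^r$, so that $\bil{\gamma}{\eta}\equiv-r/t$ modulo
$\Z$. Taking the residue in \ref{zhu} gives
\[
 e^\gamma\circ_ge^{\alpha-\gamma}=\pm
 \binom{\gamma-(\gamma,\alpha)+\frac12(\gamma,\gamma)-1+\delta_r+r/t}
 {m_\alpha(\gamma)+\delta_r}e^\alpha .
\]
As a polynomial in $\gamma$, the binomial coefficient has simple roots
forming a progression with step $1$, from
$(\gamma,\alpha)-\frac12(\gamma,\gamma)+1-\delta_r-r/t$ to
$\frac12(\gamma,\gamma)-r/t$. It is therefore a nonzero multiple of
$F_\gamma$. By \ref{zhu}(b) and Lemma \ref{lem:vanishing},
\[
 f(h*)\,e^\alpha\in O_g\qquad\text{for all } f\in I(\Pi_\alpha^\eta).
\]
This proves the first assertion. The component of highest degree of
this vector is the leading term of $f$, evaluated on the $h(-1)$ and
applied to $e^\alpha$. This proves the second, and the third follows by
summing over $\alpha$.
\end{proof}

\begin{cor}\label{cor:criterion}
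We have $J_\alpha\subset\gr I(\Pi_\alpha)$, and hence $\dim
R(\alpha)\ge|\Pi_\alpha|$, for all $\alpha$. The algebra $V_L$ is
anomalous if and only if one of these inclusions is strict.
\end{cor}

\begin{proof}
The generators of $J_\alpha$ are leading terms of elements of
$I(\Pi_\alpha)$. Now apply Lemma \ref{lem:R} and \eqref{eq:dimA}.
\end{proof}

\section{Main result}\label{sec:main}\noindent
We compare $R(V_L)$ with $\T(V_L)$ when the determinant of $L$ is large.
Throughout this section $n\ge2$.

\subsection{}\label{shapes}
A {\em shape} is a real positive definite symmetric $n\times n$ matrix
$Q$ of determinant $1$. We write $Q[\gamma]=\gamma^{\mathsf T}Q\gamma$
for $\gamma\in\Z^n$. A basis $b_1,\dots,b_n$ of $L$ identifies $L$ and
$X$ with $\Z^n$. The Gram matrix is then $\kappa Q$, where $Q$ is a shape
and $\kappa^n=\det L$.

For $s>0$ put
\[
 \Sigma_s(Q)=\frac12\sum_{\substack{0\ne\gamma\in\Z^n\\ Q[\gamma]<s}}
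 \Big(1-\frac{Q[\gamma]}{s}\Big)^n,\qquad
 \phi_s(Q)=\frac{s^n}{n!}\,\big(1-\Sigma_s(Q)\big).
\]
These are continuous functions of $Q$, invariant under
$\mathsf{GL}_n(\Z)$.

Fix $s$ and a compact set $\mathcal C$ of shapes. In
\ref{lem:small}--\ref{thm:main} we assume that $Q\in\mathcal C$ and that
$\kappa$ is large, and implied constants depend only on $\mathcal C$ and
$s$. In particular $L$ has no vector with $(\gamma,\gamma)=2$.

\begin{lem}\label{lem:small}
{\rm(a)} $\sum_{\alpha\ne0}\dim R(\alpha)=O(\kappa^{n-1})$.

{\rm(b)} $\dim R/\xi R=O(\kappa^{n-1})$, uniformly for
$0\ne\xi\in\h$.
\end{lem}

\begin{proof}
Suppose that $R(\alpha)\ne0$. Then $m_\alpha(\pm b_i)\ge0$, that is,
$|(b_i,\alpha)|\le(b_i,b_i)$ for all $i$. These inequalities do not
involve $\kappa$, so only $O(1)$ vectors $\alpha$ occur.

For one choice of sign we have $m_\alpha(\pm b_i)\le(b_i,b_i)$. So
$J_\alpha$ contains $b_i^{(b_i,b_i)+1}$ for each $i$, and $R(\alpha)$ is
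spanned by polynomials of degree $O(\kappa)$. Dividing by a nonzero
linear form leaves such polynomials in $n-1$ variables, which proves
(b). If $\alpha\ne0$ then $m_\alpha(\alpha)=0$, so the linear form
$\alpha$ already lies in $J_\alpha$. This proves (a).
\end{proof}

\begin{lem}\label{lem:upper}
$\dim\T(V_L)\le\kappa^n+O(\kappa^{n-1})$.
\end{lem}

\begin{proof}
Let $B=[-\frac12,\frac12]^n\subset X_\R$ and $\Omega=X\cap(P+B)$. Each
$g_\eta$ is given by some $\eta\in B$, and then
$\Pi_0^\eta-\eta\subset\Omega$. Hence
\[
 \gr I(\Omega)\subset\gr I(\Pi_0^\eta-\eta)=\gr I(\Pi_0^\eta).
\]
By Proposition \ref{prop:twisted}, the image $W$ of $\gr I(\Omega)$ in
$R(0)$ lies in $K_{g_\eta}$ for every $\eta$ at once. Its codimension in
$R(0)$ is at most $|\Omega|$.

Choose $a>0$ such that $Q[\gamma]\ge2a\sum_i\gamma_i^2$ for all
$Q\in\mathcal C$ and all $\gamma$. Since $|\gamma_i|\le\gamma_i^2$ for
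integers $\gamma_i$, the cell $P$ contains $[-a\kappa,a\kappa]^n$. The
unit cubes centered at the points of $\Omega$ have disjoint interiors
and lie in $P+2B\subset(1+1/(a\kappa))P$. Therefore
$|\Omega|\le(\kappa+1/a)^n$.

For each isometry $\sigma\ne1$ of $L$, choose an eigenvector
$\xi_\sigma\in\h$ with eigenvalue different from $1$. By \ref{T}(b),
$\xi_\sigma R\subset K_g$ for every $g$ inducing $\sigma$. There are
$O(1)$ isometries, since each sends the $b_i$ to vectors on which $Q$ is
bounded. By \ref{aut} we conclude that
\[
 W\cap\bigcap_{\sigma\ne1}\xi_\sigma R\ \subset\ \bigcap_gK_g .
\]
By Lemma \ref{lem:small}, the left side has codimension at most
$|\Omega|+O(\kappa^{n-1})$ in $R$.
\end{proof}

\begin{lem}\label{lem:lower}
$\dim R(0)\ge\phi_s(Q)\kappa^n-O(\kappa^{n-1})$.
\end{lem}

\begin{proof}
The homogeneous ideal $J_0$ has one generator, of degree
$(\gamma,\gamma)+1$, for each pair $\pm\gamma\ne0$. Counting polynomials
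of degree at most $d$, and the multiples of the generators among them,
we find
\[
 \dim R(0)\ge\binom{d+n}{n}-\frac12\sum_{0<(\gamma,\gamma)<d}
 \binom{d-(\gamma,\gamma)-1+n}{n}.
\]
Take $d=\lfloor s\kappa\rfloor$. The first term is at least
$(s\kappa)^n/n!$. Each $\gamma$ in the sum has $Q[\gamma]<s$, so there
are $O(1)$ of them, and its binomial coefficient is at most
$(\kappa(s-Q[\gamma])+n)^n/n!$. The estimate follows.
\end{proof}

Together with \eqref{eq:N} and \eqref{eq:dimA}, the last two lemmas
prove our basic result.

\begin{thm}\label{thm:main}
Let $L$ run through the even lattices with Gram matrix $\kappa Q$, where
$Q$ lies in a fixed compact set of shapes, and let $s>0$. As
$\kappa\to\infty$,
\begin{gather*}
 \kappa^n\le\dim A(V_L)\le\dim\T(V_L)\le\kappa^n+O(\kappa^{n-1}),\\
 \dim R(V_L)\ge\phi_s(Q)\kappa^n-O(\kappa^{n-1}).
\end{gather*}
\end{thm}

It remains to see how large $\phi_s$ can be. The {\em lower density} of
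a set of isometry classes of even lattices of rank $n$ is the lower
limit, as $D\to\infty$, of its proportion among the classes of
determinant at most $D$. Put
\[
 c_n=\frac{\Gamma(\frac{3n}{2}+1)^2}{\pi^n\,(n!)^3}.
\]
Stirling's formula gives
\begin{equation}\label{eq:stirling}
 c_n\sim\frac{3}{2\sqrt{2\pi n}}\Big(\frac{27}{8\pi}\Big)^n,
 \qquad \frac{27}{8\pi}=1.074\ldots
\end{equation}

\begin{thm}\label{thm:density}
Let $0<\varepsilon<1$. The even lattices of rank $n$ with
\[
 \dim R(V_L)>\tfrac12\varepsilon^2c_n\dim\T(V_L)
\]
have lower density at least $1-\varepsilon$. In particular, for all
sufficiently large $n$, those with $\dim R(V_L)>1.03^n\dim\T(V_L)$ have
lower density at least $1-1.02^{-n}$.
\end{thm}

\begin{proof}
Let $\mu$ be the invariant probability measure on shapes modulo
$\mathsf{GL}_n(\Z)$. Siegel's mean value theorem \cite{Si2} says that
the average, over lattices of covolume $1$ in $\R^n$, of the sum of an
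integrable function over the nonzero lattice points equals the integral
of that function. Thus
\[
 \int\Sigma_s\,d\mu=\frac12\int_{|x|^2<s}\Big(1-\frac{|x|^2}{s}\Big)^ndx
 =\frac{(\pi s)^{n/2}\,n!}{2\,\Gamma(\frac{3n}{2}+1)} .
\]
Choose $s$ so that this equals $\varepsilon/2$. Then
$s^n/n!=\varepsilon^2c_n$. By Markov's inequality, the open set
$\mathcal U$ on which $\Sigma_s<\frac12$ has measure at least
$1-\varepsilon$, and on $\mathcal U$ we have
$\phi_s>\frac12\varepsilon^2c_n$.

By Theorem \ref{thm:main}, the required inequality holds for all even
lattices of sufficiently large determinant with shape in a given compact
subset of $\mathcal U$. Lemma \ref{lem:count} now gives the first
assertion. For the second, take $\varepsilon=1.02^{-n}$ and use
\eqref{eq:stirling}, noting that $1.02^2\cdot1.03<1.072$.
\end{proof}

This disposes of the possibility that $\T(V)$ is always $R(V)^*$. To
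compare the individual algebras $A_g(V)$ with $A(V)$, we need one more
term in the count of weights.

\begin{prop}\label{prop:smaller}
Let $L$ be any even lattice of rank $n$. If $k$ is sufficiently large,
then $\dim A_g(V_{L(k)})<\dim A(V_{L(k)})$ for every automorphism
$g\ne1$ of finite order.
\end{prop}

\begin{proof}
If $g$ induces a nontrivial isometry, then $\dim
A_g(V_{L(k)})=O(k^{n-1})$ by \ref{T} and Lemma \ref{lem:small}(b), while
$\dim A(V_{L(k)})\ge k^n\det L$. So by \ref{aut}, Proposition
\ref{prop:twisted} and \eqref{eq:dimA}, it is enough to prove that
$N(\eta)<N(0)$ for the lattice $L(k)$ and all $\eta\notin X$.

Let $P$ be the Voronoi cell of $L$, so that $kP$ is that of $L(k)$. The
facets of $P$ are the $P_\gamma$ with $\gamma$ in a finite set $\Delta$.
The vectors of $\Delta$ are primitive. They generate $L$, because any
two tiles are joined by a chain of tiles sharing facets.

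There are $k^n\det L$ cosets in \eqref{eq:N}. A coset through an
interior point of $kP$ contributes $1$. A coset through a point in the
relative interior of a facet meets $kP$ in two such points, and
contributes $4$. Only $O(k^{n-2})$ cosets meet the smaller faces, and
each contributes $O(1)$. Hence, uniformly in $\eta$,
\[
 N(\eta)=k^n\det L+\frac32\sum_{\gamma\in\Delta}|(X+\eta)\cap kP_\gamma|
 +O(k^{n-2}).
\]

The facet $kP_\gamma$ lies in a hyperplane on which
$\bil{\gamma}{\,\cdot\,}$ is an integer. If
$\bil{\gamma}{\eta}\notin\Z$, this hyperplane misses $X+\eta$.
Otherwise, since $\gamma$ is primitive, it meets $X+\eta$ in a translate
of the lattice $X\cap\gamma^\perp$. In that case the facet contains
$a_\gamma k^{n-1}+O(k^{n-2})$ points of $X+\eta$, where $a_\gamma>0$ is
independent of $\eta$. For $\eta=0$ every facet is of the second kind.
For $\eta\notin X$ at least one is of the first kind, since $\Delta$
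generates $L$. So $N(\eta)<N(0)$ once $k$ exceeds a bound independent of
$\eta$.
\end{proof}

\begin{cor}\label{cor:main}
Suppose that the shape $Q$ of an even lattice $L$ satisfies
$\phi_s(Q)>1$ for some $s$. Then for all sufficiently large $k$ the
vertex operator algebra $V=V_{L(k)}$ has the following properties.

{\rm(a)} $V$ is anomalous, and $\T(V)\ne R(V)^*$.

{\rm(b)} $\dim A_g(V)<\dim A(V)$ for every $g\ne1$ of finite order.

\noindent
Such lattices $L$ exist in every sufficiently large rank.
\end{cor}

\begin{proof}
The lattices $L(k)$ all have shape $Q$, so (a) follows from Theorem
\ref{thm:main}. Part (b) is Proposition \ref{prop:smaller}. For large
$n$, the proof of Theorem \ref{thm:density} gives a nonempty open set of
shapes with $\phi_s>1$, and shapes of even lattices are dense.
\end{proof}

\section{The zonotopal case}\noindent
For lattices whose Voronoi cell is a zonotope of a standard kind, the
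inclusions of Corollary \ref{cor:criterion} are equalities. We prove
this here by bounding $\dim R(\alpha)$ from above.

\subsection{}\label{def:zon}
Call $L$ {\em zonotopal} if it is a sublattice of some $\Z^E$, with the
standard form, and every nonzero vector of minimal support in $\R L$ is
a multiple of a vector of $L$ with entries in $\{0,\pm1\}$. Let $\Phi$
be the set of these $\{0,\pm1\}$-vectors of minimal support. The
lattices of integral cuts and of integral flows of a graph are examples.
We continue to assume that $L$ is even.

Let $u_e\in X$ be the coordinate function indexed by $e\in E$, so that
$\bar\alpha=\sum_e\alpha_eu_e$. For $E'\subset E$ put
\[
 Z(E')=\sum_{e\in E'}[-\tfrac12u_e,\tfrac12u_e],
\]
and let $\ind(E')$ be the number of subsets of $E'$, including the empty
one, on which the $u_e$ are linearly independent. Let $U$ be the real
span of the $u_e$ with $e\in E'$. We use two known facts.

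(a) The zonotope $\sum_{e\in E'}[0,u_e]$ contains at least $\ind(E')$
points of $X$. Indeed, by \cite{St} the number of such points is a sum
of positive integers indexed by the independent subsets.

(b) For each hyperplane $H$ of $U$ spanned by some of the $u_e$ with
$e\in E'$, choose a linear form $\lambda_H$ with kernel $H$, and let
$d(H)$ be the number of $e\in E'$ with $u_e\notin H$. Then the algebra
of polynomial functions on $U$, modulo all $\lambda_H^{d(H)+1}$, has
dimension $\ind(E')$; see \cite{PSS}.

The next statement is classical (compare \cite{Mc}).

\begin{lem}\label{lem:zon}
We have $P=Z(E)$, and the inequalities indexed by $\gamma\in\Phi$
suffice to define $P$.
\end{lem}

\begin{proof}
The maximum of $\gamma\in L$ on $Z(E)$ is $\frac12\sum_e|\gamma_e|$,
which is at most $\frac12(\gamma,\gamma)$. So $Z(E)\subset P$. The
facets of $Z(E)$ are parallel to hyperplanes spanned by some of the
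$u_e$, so they are defined by the vectors $\gamma\in\Phi$. For these the
maximum equals $\frac12(\gamma,\gamma)$. So the inequalities of $P$
indexed by $\Phi$ cut out $Z(E)$.
\end{proof}

\begin{thm}\label{thm:zonotope}
If $L$ is even and zonotopal, then $V_L$ is not anomalous. Moreover,
\[
 \dim R(V_L)=\sum_{\alpha\in L\cap\{0,\pm1\}^E}\ind(E_\alpha),
 \qquad E_\alpha=\{e\in E\mid\alpha_e=0\}.
\]
\end{thm}

\begin{proof}
If $R(\alpha)\ne0$ then all $m_\alpha(\gamma)\ge0$, which says that
$\bar\alpha/2\in P=Z(E)$. Pairing with $\alpha$ gives
$\sum_e\alpha_e^2\le\sum_e|\alpha_e|$, so $\alpha\in\{0,\pm1\}^E$. Fix
such an $\alpha$. By Corollary \ref{cor:criterion} it suffices to show
that
\[
 \dim R(\alpha)\le\ind(E_\alpha)\le|\Pi_\alpha| .
\]

On $P_\alpha$ the form $\alpha$ takes the value
$\frac12(\alpha,\alpha)$, by \eqref{eq:interval}. So $P_\alpha$ lies in
the face of $Z(E)$ on which $\alpha$ is largest, namely
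$\bar\alpha/2+Z(E_\alpha)$. That face also lies in $\bar\alpha+Z(E)$, and
therefore
\[
 P_\alpha=\tfrac12\bar\alpha+Z(E_\alpha)=x+\sum_{e\in E_\alpha}[0,u_e],
 \qquad x=\tfrac12\Big(\bar\alpha-\sum_{e\in E_\alpha}u_e\Big).
\]
For $\gamma\in L$ we have
$2\bil{\gamma}{x}\equiv\sum_e\gamma_e\equiv(\gamma,\gamma)\equiv0$ modulo
$2$. Thus $x\in X$, and \ref{def:zon}(a) gives
$|\Pi_\alpha|\ge\ind(E_\alpha)$.

Next, Lemma \ref{lem:zon} and \eqref{eq:interval} show that
\[
 Z(E_\alpha)=\{y\in X_\R\mid|\bil{\gamma}{y}|\le\tfrac12m_\alpha(\gamma)
 \text{ for all }\gamma\in\Phi\}.
\]
The inequalities with $m_\alpha(\gamma)>0$ are strict at $y=0$. So the
span $U$ of $Z(E_\alpha)$ is the common kernel of those $\gamma\in\Phi$
with $m_\alpha(\gamma)=0$. These linear forms lie in $J_\alpha$, and
hence $R(\alpha)$ is a quotient of the algebra of polynomial functions
on $U$.

Let $H$ be a hyperplane of $U$ as in \ref{def:zon}(b), for
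$E'=E_\alpha$. It is parallel to a facet of $Z(E_\alpha)$, and that
facet is defined by one of the inequalities above. For the corresponding
$\gamma\in\Phi$, the restriction to $U$ has kernel $H$. Its maximum on
$Z(E_\alpha)$ is $\frac12m_\alpha(\gamma)$, so
\[
 m_\alpha(\gamma)=\sum_{e\in E_\alpha}|\gamma_e|=d(H).
\]
Thus $\lambda_H^{d(H)+1}$ vanishes in $R(\alpha)$, and \ref{def:zon}(b)
gives $\dim R(\alpha)\le\ind(E_\alpha)$.
\end{proof}

\section{Examples}\noindent
We illustrate Theorem \ref{thm:zonotope} first, and then make Corollary
\ref{cor:main} explicit.

\subsection{Rank at most three}\label{ex:three}
Every lattice of rank $n\le3$ has an obtuse superbase \cite{CS1}. This
is a generating set $b_0,\dots,b_n$ with sum zero such that
$p_{ij}=-(b_i,b_j)\ge0$ for $i\ne j$. The norm of $\sum_ix_ib_i$ is then
\[
 \sum_{i<j}p_{ij}(x_i-x_j)^2 .
\]
So $L$ is the lattice of integral cuts of the connected graph with
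$p_{ij}$ edges joining $i$ and $j$. The vectors of minimal support in
its real span are the multiples of the signed incidence vectors of
minimal cuts, and $L$ is zonotopal. Hence no even lattice of rank at
most three is anomalous. The same holds in any rank for even lattices
with an obtuse superbase.

For instance, let $n=2$ and suppose that the three numbers $p_{ij}$ are
$a,b,c>0$. The vector $\alpha=0$ contributes $1+(a+b+c)+(ab+bc+ca)$. The
six minimal cuts contribute $1+a$, $1+b$ and $1+c$, twice each. Thus
\[
 \dim R(V_L)=\dim A(V_L)=ab+bc+ca+3(a+b+c)+7 .
\]
For the root lattice $A_2$ this is $19=1+3^2+3^2$.

\subsection{Type $A$}
The root lattice $A_{N-1}\subset\Z^N$ is zonotopal, with $\Phi$ the set
of roots. So it is not anomalous, as was found in \cite[\S IV.3]{GG}.
Repeating each coordinate $k$ times shows that $L(k)$ is zonotopal
whenever $L$ is. In particular none of the lattices $A_{N-1}(k)$ is
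anomalous.

\subsection{Rank $48$}\label{ex:48}
Let $L$ be an even unimodular lattice of rank $48$ with minimal norm
$6$, such as $P_{48p}$; see \cite[Chapters 5 and 7]{CS2}. Its theta
series is the modular form $E_4^6-1440E_4^3\Delta_{12}+125280\Delta_{12}^2$,
where $\Delta_{12}$ is the normalized cusp form of weight $12$. Writing
$n_m$ for the number of vectors of norm $m$, one has
\[
 n_6=52416000,\qquad n_8=39007332000,\qquad n_{10}=6609020221440,
\]
together with $n_{12}<10^{15}$ and $n_{14}+n_{16}+n_{18}<10^{19}$.

Take $s=39/2$. The norms $6$, $8$, $10$ contribute to $\Sigma_s(Q)$ the
amounts
\[
 \tfrac{n_6}{2}\big(\tfrac{27}{39}\big)^{48}<0.567,\qquad
 \tfrac{n_8}{2}\big(\tfrac{23}{39}\big)^{48}<0.192,\qquad
 \tfrac{n_{10}}{2}\big(\tfrac{19}{39}\big)^{48}<0.004 .
\]
The remaining norms contribute less than
$10^{15}(15/39)^{48}+10^{19}(11/39)^{48}<0.001$. Since $s^{48}/48!>6.7$,
we obtain $\phi_s(Q)>6.7\cdot0.236>3/2$.

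Let $V=V_{L(k)}$ with $k$ sufficiently large. By Theorem \ref{thm:main},
\[
 \dim R(V)>\tfrac32\dim\T(V)\ge\tfrac32\dim A(V),
\]
and by Proposition \ref{prop:smaller} every $A_g(V)$ with $g\ne1$ is
smaller than $A(V)$.

\appendix
\section{Counting even lattices}\noindent
This appendix supplies the passage from measure to density used in
Theorem \ref{thm:density}. We keep the notation of
\S\ref{sec:main}.

\subsection{}\label{minkowski}
Let $v_n$ be the volume, in the coordinates $a_{ij}$ with $i\le j$, of
the set of Minkowski reduced positive definite matrices of determinant
at most $1$. Minkowski \cite{Mi} proved that the number of
$\mathsf{GL}_n(\Z)$-classes of positive definite symmetric integer
matrices of determinant at most $D$ is asymptotic to $v_nD^{(n+1)/2}$;
see also \cite{Si1}.

Let $\mathcal M$ be the set of shapes in the interior of the reduction
domain. Its points are pairwise inequivalent and represent almost all
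classes of shapes. For measurable $\mathcal C\subset\mathcal M$, the set
\[
 \mathcal C_D=\{\kappa Q\mid Q\in\mathcal C,\ 0<\kappa^n\le D\}
\]
has volume $\mu(\mathcal C)v_nD^{(n+1)/2}$.

\begin{lem}\label{lem:count}
Let $\mathcal U$ be an open set of shapes, invariant under
$\mathsf{GL}_n(\Z)$. Suppose that, for each compact subset of $\mathcal
U$, some property holds for all even lattices of sufficiently large
determinant with shape in that subset. Then the even lattices having
this property have lower density at least $\mu(\mathcal U)$.
\end{lem}

\begin{proof}
Let $\mathcal C\subset\mathcal M$ be compact, with boundary of measure
zero. The sets $\mathcal C_D$ are dilates of one bounded Jordan
measurable set. So the number of integer matrices in $\mathcal C_D$ is
asymptotic to its volume, and the number with even diagonal is
asymptotic to $2^{-n}$ times its volume.

By \ref{minkowski}, the number of classes of integer matrices of
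determinant at most $D$ with no representative in $\mathcal C_D$ is
$(1-\mu(\mathcal C)+o(1))v_nD^{(n+1)/2}$. Letting $\mathcal C$ exhaust
$\mathcal M$, we conclude that the total number of even classes of
determinant at most $D$ is asymptotic to $2^{-n}v_nD^{(n+1)/2}$. Hence
the even lattices with shape in $\mathcal C$ have density $\mu(\mathcal
C)$.

If $\mathcal C\subset\mathcal U$, all but finitely many of these
lattices have the given property. Now let $\mathcal C$ exhaust $\mathcal
U\cap\mathcal M$.
\end{proof}

\end{document}
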